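\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{\textbf{GENERIC REGULARITY OF CMC HYPERSURFACES UP TO DIMENSION ELEVEN}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $N$ be a closed manifold of dimension $3\le n+1\le 11$ and let $\lambda\in\R$. We prove that a generic metric on $N$ with $\Ric>-\lambda^2/n$ admits a closed embedded smooth hypersurface of constant mean curvature $\lambda$. In higher dimensions we obtain, for a dense set of such metrics, a singular set of dimension at most $n-10-\varepsilon_n$. For $\lambda\neq0$ we also show that an arbitrary metric can be approximated by metrics with such a hypersurface, unless its min-max hypersurface is both stable and singular. The case of dimension $8$ and positive Ricci curvature is due to Bellettini and Marshall-Stevens \cite{BMS}, and the case $\lambda=0$ was obtained in \cite{CLS,CGSST}.
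\end{abstract}

\tableofcontents

\section{Introduction}

Min-max methods produce, in every closed Riemannian manifold $(N^{n+1},g)$ with $n+1\geq3$, a hypersurface of any given constant mean curvature which is regular away from a set of dimension at most $n-7$ \cite{ZZ,Dey}. Bellettini and Marshall-Stevens \cite{BMS} showed that when $n+1=8$ a generic metric of positive Ricci curvature admits one that is smooth and embedded. We extend their theorem to every dimension in which area-minimisers are known to be generically smooth, and we allow the Ricci curvature to be negative:

\begin{thm}\label{t1}
Let $N$ be a closed manifold of dimension $3\le n+1\le 11$ and let $\lambda\in\R$. The set of smooth metrics with $\Ric_g>-\frac{\lambda^2}{n}g$ has an open and dense subset, every member of which admits a closed embedded smooth hypersurface of constant mean curvature $\lambda$.
\end{thm}

In the remaining dimensions we lower the dimension of the singular set by more than three:

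\begin{thm}\label{t2}
For each $n+1\geq12$ there is $\varepsilon_n>0$ with the following property. Let $N^{n+1}$ be closed and let $\lambda\in\R$. A dense subset of the smooth metrics with $\Ric_g>-\frac{\lambda^2}{n}g$ admit a closed embedded hypersurface of constant mean curvature $\lambda$, smooth away from a closed set of Hausdorff dimension at most $n-10-\varepsilon_n$.
\end{thm}

For $\lambda\neq0$ both results follow from a theorem with no curvature assumption. Call a set \emph{negligible} if it is empty, when $n+1\le11$, or has Hausdorff dimension at most $n-10-\varepsilon_n$, when $n+1\geq12$. Call $g$ \emph{$\lambda$-regularisable} if it is a smooth limit of metrics in its conformal class, each admitting a closed embedded hypersurface of constant mean curvature $\lambda$ with negligible singular set.

\begin{thm}\label{t3}
Let $(N,g)$ be any closed connected Riemannian manifold of dimension $n+1\geq3$ and let $\lambda\neq0$. At least one of the following holds:
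\begin{itemize}
\item[(A)] $g$ is $\lambda$-regularisable.
\item[(B)] The min-max hypersurface of Subsection \ref{minmax} is stable, has a non-empty singular set, and minimises $\Per-\lambda\,\mathrm{Vol}$ in no neighbourhood of that set.
\end{itemize}
\end{thm}

\begin{rem}
One would like Theorem \ref{t1} for all metrics and in all dimensions. We do not prove this. We have not excluded an open set of metrics on which only (B) holds, and generic smoothness in dimensions $12$ and higher is open even for area-minimisers.
\end{rem}

The closest earlier results are the following:
\begin{itemize}
\item Area-minimising hypersurfaces are generically smooth in dimension $8$ \cite{HS,Smale}, in dimensions $9$ and $10$ \cite{CMS1,CMS2}, and in dimension $11$ \cite{CMSW}. The last paper also gives the bound $n-10-\varepsilon_n$ in higher dimensions.
\item For $\lambda=0$, Theorem \ref{t1} was proved in dimension $8$ by Chodosh, Liokumovich and Spolaor \cite{CLS}, and Li and Wang \cite{LW} removed the curvature assumption there. The case $\lambda=0$ of Theorems \ref{t1} and \ref{t2} in higher dimensions is due to Caniato, Gaudet, Sarnataro, Schulze and Talipov \cite{CGSST}.
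\item For $\lambda\ne0$, the argument of \cite{BMS} removes isolated singularities with regular tangent cones, by means of the approximation result in \cite{BL}. Generic smoothness of isoperimetric regions in dimension $8$ is proved in \cite{MNP}.
\item For sufficiently large $|\lambda|$, perturbed geodesic spheres give smooth solutions in any dimension \cite{PX}.
\end{itemize}

It is shown in \cite{BMS} that, in positive Ricci curvature, the Allen--Cahn min-max hypersurface is a minimiser in a small ball about each isolated singularity. We need minimality near the whole singular set. Call a set $G$ \emph{$\mu$-admissible} if $\partial G$ is non-empty, has mean curvature $\mu$ at its regular points, and $G$ minimises $\Per-\mu\,\mathrm{Vol}$ in some open set containing its singular set.

\begin{thm}\label{t4}
Let $(N,g)$ be closed and connected, of dimension $n+1\geq3$, let $\lambda>0$, and let $E$ be the set given by the min-max construction. If $\partial E$ is unstable, then either $E$ is $\lambda$-admissible, or there are $\mu_j\to\lambda$ and $\mu_j$-admissible sets with stable boundary. If $\Ric_g>-\frac{\lambda^2}{n}g$, then $E$ is $\lambda$-admissible; in particular every tangent cone of $\partial E$ is area-minimising.
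\end{thm}

\subsection{Notation}

\begin{itemize}
\item $N$ is closed and connected. For a Caccioppoli set $G$ we write $|G|$ for its volume and
\[\F_\mu(G)=\Per(G)-\mu|G|.\]
We choose the representative for which $\partial G$ is the support of the perimeter measure. $\Sing\,G$ is the set of points at which $\partial G$ is not a smooth embedded hypersurface.
\item Mean curvature is the divergence of the outward unit normal $\nu$. Reversing $\nu$ changes its sign, so when $\lambda\neq0$ we take $\lambda>0$.
\item $G$ \emph{minimises $\F_\mu$ in} an open set $U$ if $\F_\mu(G)\le\F_\mu(G')$ whenever $G\Delta G'\Subset U$. We use the standard theory of such sets \cite{Maggi,SimGMT}: the bound $\dim\Sing\le n-7$, the monotonicity formula, compactness, and smooth convergence near regular points of a limit. A point whose tangent cone has boundary in a half-space is regular. The regular part of a minimising cone is connected, and two nested minimising cones coincide \cite{Sim87}.
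\item A hypersurface is \emph{stable} if $Q(\varphi)=\int|\nabla\varphi|^2-(|A|^2+\Ric(\nu,\nu))\varphi^2\geq0$ for all $\varphi$ compactly supported in its regular part.
\item $C$ and $c$ denote positive dimensional constants unless we say otherwise.
\end{itemize}

\subsection{The min-max hypersurface}\label{minmax}

A \emph{path} is a family of Caccioppoli sets, parametrised by an interval, which is continuous in $L^1$ and has continuous perimeter. By Reshetnyak's theorem this is continuity in the $\mathbf F$-metric. For $\lambda>0$ let $W$ be the infimum, over paths from $\emptyset$ to $N$, of the maximum of $\F_\lambda$ along the path. The isoperimetric inequality gives $W>0$.

We use the theorem of Zhou and Zhu \cite{ZZ}, in the form proved in all dimensions by Dey \cite[Theorem 3.5]{Dey}. (All paths from $\emptyset$ to $N$ lie in one homotopy class, since the Caccioppoli sets form a contractible space in $L^1$; see Section 2.3 and the discussion before Definition 3.4 in \cite{Dey}.) It provides a set $E$ with the following properties:
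\begin{itemize}
\item $\F_\lambda(E)=W$, and $\Sigma=\partial E$ has generalised mean curvature bounded by $\lambda$.
\item Away from a closed set $\Sigma_*$ of dimension at most $n-7$, $\Sigma$ consists locally of one smooth sheet, or of two smooth sheets which touch without crossing. Each sheet has mean curvature $\lambda$.
\item By its construction, $\Sigma$ is stable in a punctured ball about each point.
\end{itemize}
The touching points belong to $\Sing\,E$ and form an $\Hn$-null set. By the maximum principle, near such a point $E$ is the complement of the thin region between the two sheets. We write $\widehat\Sigma$ for $\Sigma\setminus\Sigma_*$, regarded as an immersed hypersurface. Stability of $\Sigma$ refers to test functions on $\widehat\Sigma$.

We record two consequences. First, as in \cite[Lemma 1]{BMS},
\begin{equation}\label{touch}
\text{every point of $\Sigma$ nearest to a point of $N\setminus\Sigma$ lies in $\widehat\Sigma$.}
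\end{equation}
Indeed, a tangent cone there lies in a half-space, so it is a multiple of a hyperplane. A point has zero capacity, so $\Sigma$ is stable nearby and the sheeting theorem of \cite{BW} applies. Second,
\begin{equation}\label{unstable}
\text{if $\Ric_g>-\tfrac{\lambda^2}{n}g$, then $\Sigma$ and the boundary of any $\lambda$-admissible set are unstable.}
\end{equation}
Here $|A|^2+\Ric(\nu,\nu)$ has a positive lower bound, because $|A|^2\ge\lambda^2/n$. Euclidean area growth and $\mathcal H^{n-2}(\Sigma_*)=0$ let us cut off the function $1$ near $\Sigma_*$ with arbitrarily small Dirichlet energy. The same argument applies to admissible sets.

\subsection{Strategy}

The proof has three steps.
\begin{enumerate}
\item \textbf{Surgery procedure:} Near the singular set of an admissible set we minimise $\F_\mu$ for $\mu$ slightly larger than $\lambda$. The minimisers are nested. We glue one of them to the original hypersurface, and correct the mean curvature by a conformal change and a dilation of the metric.
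\item \textbf{Nested minimisers:} We show that for almost every $\mu$ these minimisers have negligible singular set. The scheme of cone splitting, separation and covering is that of \cite{CMS1,CMS2}, and the dichotomy at quadratic cylinders is the one discovered in \cite{CMSW}. Those papers treat area-minimisers, so we give a complete proof for varying non-zero mean curvature. At quadratic cylinders we combine Simon's blow-up method \cite{Sim93} with a barrier argument in the spirit of \cite{Sz,ES}. The barriers are built from sub-calibrations of the kind used in \cite{DM,Liu}.
\item \textbf{Paths:} An unstable direction and a second way of lowering $\F_\lambda$, supported elsewhere, together allow a path to avoid $E$. This idea comes from \cite{CLS} and is used in \cite{BWo,BMS,CGSST}, where positive Ricci curvature completes the path to $\emptyset$ and $N$. We complete it instead by minimising $\F_\mu$ with a parallel set of $E$ as an obstacle. This either succeeds or stops at an admissible set.
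\end{enumerate}

\subsection{Structure}

Section \ref{surgery} carries out Step 1, assuming the result of Step 2, which is proved in Sections \ref{cones} and \ref{quadratic}. Section \ref{paths} constructs the paths, and Section \ref{proofs} proves the main theorems. Curvature assumptions enter only through \eqref{unstable}.

\section{Surgery procedure}\label{surgery}

The following theorem replaces the foliation used in \cite{BMS}. It involves no perturbation of the metric.

\begin{thm}\label{t5}
Let $U\subset N$ be open and let $I$ be a bounded interval. For each $\mu\in I$ let $E_\mu$ minimise $\F_\mu$ in $U$, and suppose that $E_\mu\subset E_{\mu'}$ whenever $\mu<\mu'$. Then $U\cap\Sing\,E_\mu$ is negligible for almost every $\mu\in I$.
\end{thm}

Multiplying a metric by $(\mu/\lambda)^2$ turns mean curvature $\mu$ into mean curvature $\lambda$. We use this in the next two statements.

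\begin{prop}\label{p1}
If $\lambda>0$ and there is a $\lambda$-admissible set, then $g$ is $\lambda$-regularisable.
\end{prop}

\begin{proof}
Let $G$ be admissible and minimise $\F_\lambda$ in $U'\supset\Sing\,G$. We may assume that $\Sing\,G\neq\emptyset$ and that $\overline{U'}$ misses some point of $\partial G$. Choose a smooth domain $U$ with $\Sing\,G\subset U\Subset U'$. For $\mu\in(\lambda,\lambda+1)$ let $E_\mu$ minimise $\F_\mu$ among the sets that agree with $G$ outside $U$. For $\mu<\mu'$, submodularity of perimeter gives
\[\F_\mu(E_\mu\cap E_{\mu'})+\F_{\mu'}(E_\mu\cup E_{\mu'})\le\F_\mu(E_\mu)+\F_{\mu'}(E_{\mu'})-(\mu'-\mu)|E_\mu\setminus E_{\mu'}|.\]
Hence $E_\mu\subset E_{\mu'}$, and Theorem \ref{t5} applies.

As $\mu\downarrow\lambda$ the sets $E_\mu$ decrease to a set $\widetilde G$ which agrees with $G$ outside $U$ and satisfies $\F_\lambda(\widetilde G)\le\F_\lambda(G)$. Thus $\widetilde G$ also minimises $\F_\lambda$ in $U'$. At a point of $\partial U\cap\partial\widetilde G$, the boundary of a tangent cone of $\widetilde G$ either misses an open half-space or contains an open piece of a hyperplane. In both cases it is a hyperplane; in the second this follows from analyticity and connectedness of its regular part. So $\Sing\,\widetilde G$ is a compact subset of $U$.

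Choose open sets with $\Sing\,\widetilde G\subset V_1\Subset V_2\Subset U$. Near $\overline{V_2}\setminus V_1$ the hypersurface $\partial E_\mu$ is the normal graph over $\partial\widetilde G$ of a function $u_\mu$, and $u_\mu\to0$ smoothly as $\mu\downarrow\lambda$. Fix a cutoff $\chi\in C^\infty_c(V_2)$ equal to $1$ near $\overline{V_1}$. Let $M_\mu$ be the closed embedded hypersurface which equals $\partial E_\mu$ in $V_1$, the graph of $\chi u_\mu$ in the collar, and $\partial\widetilde G$ elsewhere. Its mean curvature $H$ equals $\mu$ near $\overline{V_1}$. On the rest of $M_\mu$, which converges smoothly to a compact smooth piece of $\partial\widetilde G$, we have $H-\mu\to0$ smoothly.

That part of $M_\mu$ has a tubular neighbourhood of fixed width, with signed distance $d$ and nearest point projection $\Pi$. Put
\[f=\tfrac1n\,\zeta(d)\,d\,(\mu-H)\circ\Pi,\]
where $\zeta$ is a fixed cutoff equal to $1$ near $0$. Then $f$ vanishes on $M_\mu$ and tends smoothly to $0$ as $\mu\downarrow\lambda$. The mean curvature of $M_\mu$ in $e^{2f}g$ is $e^{-f}(H+n\partial_\nu f)=\mu$, so in $(\mu/\lambda)^2e^{2f}g$ it is $\lambda$. It remains to let $\mu\downarrow\lambda$ through values for which the conclusion of Theorem \ref{t5} holds.
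\end{proof}

\begin{rem}\label{scaling}
If $\mu_j\to\lambda>0$ and $g$ is $\mu_j$-regularisable for every $j$, then $g$ is $\lambda$-regularisable.
\end{rem}

\section{Nested minimisers near cones}\label{cones}

In this section and the next we work in the setting of Theorem \ref{t5}. We may assume $n\geq7$. Put
\[k=n-7,\qquad s=k-3-\varepsilon_n,\]
where $\varepsilon_n\in(0,\frac1{10})$ is fixed in Lemma \ref{growth}.

\subsection{Positive Jacobi fields}

A \emph{cone} $K\subset\R^{n+1}$ will mean a perimeter-minimising conical set whose boundary is not flat. Its \emph{spine} is the space of translations preserving it, and has dimension at most $k$. A \emph{quadratic cylinder} is a rotation of
\[\{(\xi,\zeta,y)\in\R^{p+1}\times\R^{q+1}\times\R^k:\ q|\xi|^2<p|\zeta|^2\},\qquad(p,q)\in\{(3,3),(2,4),(4,2)\}.\]
The remaining Clifford cone in $\R^8$, over $S^1\times S^5$, is not minimising \cite{Simoes}.

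By compactness of the set of cones there is $\rho_0>0$ such that every $\partial K$ contains a unit vector $z$ for which $\partial K\cap B_{2\rho_0}(z)$ is smooth with $|A|\le1/(2\rho_0)$. Let $T_K$ be the compact set of unit vectors $z\in\partial K$ for which $\partial K\cap B_{\rho_0}(z)$ is smooth with $|A|\le1/\rho_0$. We write $L=\Delta+|A|^2$ on the regular part of $\partial K$.

The next lemma is a version of estimates due to Simon and Wang; compare \cite{CMS2,CMSW}.

\begin{lem}\label{growth}
There is $\varepsilon_n\in(0,\frac1{10})$ with the following property. For each cone $K$ there are $\gamma>1$ and $c_K>0$ such that, whenever $w>0$ on the regular part of $\partial K$ and $-Lw$ is a non-negative constant,
\[w(\theta z')\geq c_K\,\theta^{-\gamma}\,w(z)\qquad\text{for all }\theta\in(0,1],\ z,z'\in T_K.\]
If $K$ is a quadratic cylinder we may take $\gamma=\frac{19}{10}$. Otherwise we may take $\gamma$ with $1+\gamma-\ell+s>0$, where $\ell$ is the dimension of the spine.
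\end{lem}

\begin{proof}
Let $\Gamma$ be the regular part of the link. Let $\lambda_1(\Gamma)$ be the infimum of $\int_\Gamma|\nabla\varphi|^2-|A|^2\varphi^2$ over $\varphi\in C^\infty_c(\Gamma)$ of unit $L^2$ norm. We first prove the estimate for any $\gamma\in(0,\frac52)$ with $\lambda_1(\Gamma)<-\gamma(n-2-\gamma)$.

Choose a smooth domain $\Omega\Subset\Gamma$ whose first Dirichlet eigenvalue is at most $-\gamma(n-2-\gamma)$, with eigenfunction $\varphi\geq0$. Put $V(t)=t^\gamma\int_\Omega w(t\omega)\varphi(\omega)\,d\omega$. Integration by parts, in which the boundary term has a favourable sign, gives $(t^{n-1-2\gamma}V')'\le0$. If $V'$ were positive somewhere, then $V(t)\to-\infty$ as $t\to0$, because $n-1-2\gamma>1$. So $V(\theta)\geq V(1)$.

The constant $-Lw$ is bounded by a multiple of $t^{-2}w(tz)$ for $z\in T_K$, by comparison on a small ball. The Harnack inequality therefore holds on $t(T_K\cup\overline\Omega)$ with a constant independent of $t$, and the estimate follows.

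It remains to choose $\gamma$. Zhu's theorem \cite{Zhu} states that $\lambda_1(\Gamma)\le-(n-1)$ for every such link. So $\gamma=1+1/n$ is always allowed. If $\ell\le k-1$ it gives $1+\gamma-\ell+s\geq1/n-\varepsilon_n$.

If $\ell=k$, then $K=K_0\times\R^k$, where $K_0\subset\R^8$ has a smooth link. Let $\varphi_1>0$ be the first eigenfunction of $-(\Delta+|A|^2)$ on that link. For a quadratic cylinder the eigenvalue is $-6$, and we put $\beta=2$. Otherwise the gap theorem of Cui and Wang \cite{CW} says that the eigenvalue is below $-6$ by a universal amount. It is then at most $-\beta(5-\beta)$ for a universal $\beta=\beta_0\in(2,\frac52)$.

Let $\varrho$ be the distance to the spine. In both cases $\psi=\varrho^{-\beta}\varphi_1$ satisfies $L\psi\geq0$, that is, $(\Delta_\Gamma+|A|^2)\psi\geq\beta(n-2-\beta)\psi$. Cutting $\psi$ off at $\varrho=t$ costs $O(t^{5-2\beta})$. Hence $\lambda_1(\Gamma)\le-\beta(n-2-\beta)$, and every $\gamma<\beta$ is allowed. Any $\varepsilon_n<\min\{1/n,\beta_0-2,1/10\}$ now has the required property.
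\end{proof}

\subsection{Splitting and separation}

Fix a compact set $U_0\subset U$. A \emph{singular pair} is $\x=(x,\mu)$ with $x\in U_0\cap\Sing\,E_\mu$. Distances between pairs refer to their first entries. Let $\Theta(\x,t)$ be the area ratio of $\partial E_\mu$ in $B_t(x)$ and $\Theta(\x)$ its density at $x$. Let $E^{\x,r}\subset\R^{n+1}$ be the set $E_\mu$ in normal coordinates at $x$, dilated by $1/r$. On bounded sets the rescaled metric is Euclidean up to $O(r^2)$, and the rescaled mean curvature is $r\mu$.

We say that $r$ is \emph{$\delta$-conical} for $\x$ if $r\le\delta^2$ and $|\Theta(\x,t)-\Theta(\x)|\le\delta$ for all $t\le r/\delta$. For given $\x$ and $\delta$, every small $r$ is $\delta$-conical. If $r_i$ is $\delta_i$-conical for $\x_i$ and $\delta_i\to0$, then a subsequence of $E^{\x_i,r_i}$ converges to a cone of density $\lim\Theta(\x_i)$.

So for $\delta$ small and $r$ $\delta$-conical we can fix a point $z(\x,r)\in\partial E_\mu\cap\partial B_r(x)$ such that $\partial E_\mu\cap B_{\rho_0r}(z(\x,r))$ is smooth with $|A|\le1/(\rho_0r)$. For a second pair $\x'=(x',\mu')$ with $\mu'\neq\mu$ define
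\[\sep(\x,\x',r)=r^{-1}\dist\big(z(\x,r),\partial E_{\mu'}\big).\]

\begin{lem}\label{split}
Let $\delta_i\to0$, let $r_i$ be $\delta_i$-conical for $\x_i$ and $\x_i'$, and let $\dist(x_i,x_i')\le r_i$. Suppose that $E^{\x_i,r_i}\to K$. Then, in the same rescaled coordinates, $E_{\mu_i'}\to K$ and the points $x_i'$ accumulate only on the spine of $K$. If $\mu_i\neq\mu_i'$, then for each $\theta\in(0,1)$
\[\liminf_{i\to\infty}\frac{\sep(\x_i,\x_i',r_i)}{r_i|\mu_i-\mu_i'|}>0,\qquad\liminf_{i\to\infty}\frac{\sep(\x_i,\x_i',\theta r_i)}{\sep(\x_i,\x_i',r_i)}\geq c_K\theta^{-1-\gamma}.\]
\end{lem}

\begin{proof}
Along a subsequence $x_i'\to X'$ and $E_{\mu_i'}\to K'+X'$, where $K'$ is a cone and $K'+X'$ is nested with $K$. Blowing down shows that $K$ and $K'$ are nested, so $K'=K$. By scaling, $K$ is nested with $K+tX'$, in the same order, for all $t>0$. Hence the Jacobi field $\langle X',\nu\rangle$ has a sign. It is homogeneous of degree zero, so by Lemma \ref{growth} and the strong maximum principle it vanishes. Thus $X'$ lies in the spine.

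Over compact subsets of the regular part of $\partial K$ the two boundaries are ordered graphs. The gap $w_i\geq0$ between them solves $-L_iw_i=r_i|\mu_i-\mu_i'|$, for linear elliptic operators $L_i\to L$. The points $z(\x_i,r_i)$ and $z(\x_i,\theta r_i)$ accumulate in $T_K$ and $\theta T_K$ respectively. Comparison on a small ball gives the first inequality. By the Harnack inequality, a subsequence of $w_i/\sep(\x_i,\x_i',r_i)$ then converges to a function $w$ as in Lemma \ref{growth}. This gives the second.
\end{proof}

\section{Quadratic cylinders}\label{quadratic}

At a quadratic cylinder Lemma \ref{growth} is not enough when $k=3$, and we need one further gain. For such a cylinder $K$ we use the coordinates $X=(\xi,\zeta,y)$ above, with $\varrho=|(\xi,\zeta)|$ and $R=|X|$. Define
\[D_K(G;B)=\sup\big\{\varrho(X)^{7/3}\dist(X,\partial K):X\in B\cap(G\Delta K)\big\},\qquad\ex(\x,r)=\inf_KD_K(E^{\x,r};B_4).\]
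The infimum is over the quadratic cylinders whose density is exactly $\Theta(\x)$, and is $+\infty$ if there are none. Note that $D_K$ scales with the power $10/3$ of length.

\subsection{Non-concentration near the spine}

\begin{lem}\label{nonconc}
For $\eta>0$ and $t\in(0,1]$ there is $\varrho_0>0$ such that $G=E^{\x,r}$ satisfies, for all small $r$,
\[D_K(G;B_t)\le\eta D_K(G;B_{2t})+CD_K(G;B_{2t}\cap\{\varrho\geq\varrho_0\})+O(r).\]
\end{lem}

\begin{proof}
We bound $G\setminus K$; the bound for $K\setminus G$ follows by passing to complements. Put $\sigma=q|\xi|^2$ and $\tau=p|\zeta|^2$. On $\{\sigma\geq\tau\}$ let
\[f=(\sigma-\tau)\sigma^{2/3}.\]
This function is homogeneous of degree $10/3$ and comparable to $\varrho^{7/3}\dist(\cdot,\partial K)$. Also $|\nabla f|$ is comparable to $\varrho^{7/3}$, and $|\nabla^2f|\le C\varrho^{4/3}$. At a point with $\sigma=1$ and $\tau=1-j$, where $j\in[0,1]$, direct computation gives
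\[|\nabla f|^3\,\mathrm{div}\frac{\nabla f}{|\nabla f|}=8pq\,j\Big(\frac19+\frac29(4q-3p+5)\,j+\frac8{27}q\,j^2\Big).\]
Since $4q-3p+5>0$ for all three pairs $(p,q)$, the level sets of $f$ have mean curvature at least $c\,\vartheta/\varrho$, where $\vartheta=f\varrho^{-10/3}\le C$.

Fix $|y_0|\le t$. Put $\chi=1+\Lambda|y-y_0|^2$ and $\Omega=\{\varrho\le\varrho_0,\ |y-y_0|\le t/2\}$, with $\varrho_0\le t/4$. Let $m$ be the maximum of $f/\chi$ on $(\overline G\setminus K)\cap\Omega$.

Suppose that $m>0$ is attained at an interior point of $\Omega$. There $\partial G$ touches the smooth hypersurface $\{f=m\chi\}$ from inside, so the point is regular. At this point $m\le f\le\vartheta$. The first two derivatives of $m\chi$ are therefore at most $C_\Lambda f$, and they change the mean curvature of the level set by at most $C_\Lambda\vartheta$. The metric changes it by $O(r^2/\varrho)$. If $\varrho_0$ is small in terms of $\Lambda$, comparison of mean curvatures gives
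\[r\mu\geq\frac{c\,\vartheta}{2\varrho}-O\Big(\frac{r^2}{\varrho}\Big).\]
Hence $m\le\vartheta=O(r)$.

Otherwise $m$ is attained on $\partial\Omega$. On $|y-y_0|=t/2$ we have $f/\chi\le C\Lambda^{-1}t^{-2}D_K(G;B_{2t})$, and on $\varrho=\varrho_0$ we have $f/\chi\le f$. Since $\chi(y_0)=1$, the lemma follows on taking $\Lambda$ large.
\end{proof}

\subsection{Blow-up}

Suppose that $e_i\to0$, $r_i\le e_i^3$ and $\ex(\x_i,r_i)\le e_i$. After passing to a subsequence and rotating the coordinates, there is a fixed $K$ with $D_K(E^{\x_i,r_i};B_4)\le2e_i$. For a large constant $\Lambda$, the regularity theory shows that in $\{\varrho\geq\Lambda e_i^{3/10}\}$ the boundary is the graph over $\partial K$ of a function $u_i$ with
\begin{equation}\label{graph}
|u_i|+\varrho|\nabla u_i|\le Ce_i\varrho^{-7/3}\quad\text{in }B_3.
\end{equation}
A subsequence of $u_i/e_i$ converges locally, on the regular part of $\partial K\cap B_4$, to a solution of $Lv=0$ with $|v|\le C\varrho^{-7/3}$. We call $v$ the \emph{blow-up}. Its \emph{first mode} $h(\varrho,y)$ is $\varrho^2$ times the mean of $v$ over the copy of $S^p\times S^q$ on which $\varrho$ and $y$ are fixed.

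\begin{lem}\label{blowup}
The first mode extends to a harmonic function on the ball of radius $4$ in $\R^3\times\R^k$, radial in the first factor. The function $b(y)=h(0,y)$ has derivatives of order at most four bounded by $C$ on $\{|y|\le2\}$, and $b$, $\nabla b$ and $\nabla^2b$ vanish at $0$. For $\theta\le1/16$,
\[\limsup_{i\to\infty}e_i^{-1}\ex(\x_i,\theta r_i)\le C\big(|\nabla^3b(0)|+\theta^{1/3}\big).\]
\end{lem}

\begin{proof}
\textit{Step 1: the monotonicity formula.} Let $M_i=\partial E^{\x_i,r_i}$. Covering by balls shows that the part of $M_i\cap B_1$ with $\varrho\le2\Lambda e_i^{3/10}$ has area $O(e_i^{21/10})$. Parametrise the rest over $\partial K$ along great circles of the spheres centred at $0$. As $\partial K$ is minimal, the area element is $1+O(|\nabla u_i|^2+\varrho^{-2}u_i^2+r_i^2)$. By \eqref{graph}, and since $\int_0^1\varrho^{6-20/3}d\varrho<\infty$,
\[\Hn(M_i\cap B_1)\le\Hn(\partial K\cap B_1)+O(e_i^2).\]
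The density of $M_i$ at $0$ equals that of $K$, and $r_i=o(e_i^2)$. The monotonicity formula therefore gives $\int_{M_i\cap B_1}R^{-n}|\nabla^\perp R|^2=O(e_i^2)$. In the limit,
\begin{equation}\label{HS}
\int_{\partial K\cap B_1}R^{-n-2}(v-R\,\partial_Rv)^2<\infty.
\end{equation}

\textit{Step 2: separation of variables.} We have
\[L=\partial_\varrho^2+6\varrho^{-1}\partial_\varrho+\Delta_y+\varrho^{-2}(\Delta_S+6),\]
where $S=S^p(\sqrt{p/6})\times S^q(\sqrt{q/6})$. The eigenvalues of $-\Delta_S$ are $\frac6pa(a+p-1)+\frac6qa'(a'+q-1)$, for integers $a,a'\geq0$. So the eigenvalues of $-(\Delta_S+6)$ below $9$ are $\alpha(\alpha+5)$ with $\alpha\in\{-2,0,1\}$. The corresponding eigenfunctions are the constants, the components of $\nu$, and the products $\xi_l\zeta_m$.

Write the component of $v$ along such an eigenfunction $\varphi$ as $\varrho^\alpha\varphi\,v_\varphi(\varrho,y)$. Then $v_\varphi$ is harmonic in $\R^{7+2\alpha}\times\R^k$ away from $\{\varrho=0\}$, and is $O(\varrho^{-7/3-\alpha})=o(\varrho^{-5-2\alpha})$. The singularity is thus removable, and the derivatives of $v_\varphi$ are bounded by $C$ on $B_2$. For $\varphi=1$ we have $v_\varphi=h$.

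Let $v^\perp$ be what remains of $v$, and let $J(\varrho,y)$ be its $L^2(S)$ norm. Then $J\le C\varrho^{-7/3}$, and $J$ is a weak subsolution of
\[\mathcal L=\partial_\varrho^2+6\varrho^{-1}\partial_\varrho+\Delta_y-9\varrho^{-2}.\]
We have $\mathcal L\varrho^\beta=(\beta(\beta+5)-9)\varrho^{\beta-2}<0$ for $\beta\in\{\frac43,-\frac73,-3\}$. By Young's inequality $\Psi=\varrho^{4/3}+c|y|^{11/3}\varrho^{-7/3}$ is a supersolution if $c$ is small. Compare $J$ with $C\Psi+t\varrho^{-3}$ on $\{\varrho<1,|y|<1\}$, and let $t\to0$. This gives $J\le C\Psi$. By interior estimates, $|v^\perp|\le CR^{11/3}\varrho^{-7/3}$ in $B_{1/2}$.

Taylor expansion of the functions $v_\varphi$ now gives
\[v=v^{(-2)}+v^{(-1)}+v^{(0)}+v^{(1)}+O\big(R^{11/3}\varrho^{-7/3}\big)\quad\text{in }B_{1/2},\]
where $v^{(d)}$ is a Jacobi field homogeneous of degree $d$. If one of the first three terms were non-zero, the lowest such term would make \eqref{HS} diverge. So they vanish, and in particular $h$ vanishes to second order at $0$. Moreover
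\[v^{(1)}=\varrho^{-2}P(\varrho,y)+\langle\mathsf AX,\nu\rangle,\]
where $P$ is the cubic Taylor polynomial of $h$ and $\mathsf A$ is a skew matrix with $|\mathsf A|\le C$. Since $P$ is harmonic, $P=P(0,y)-\frac16\varrho^2\Delta_yP(0,y)$. Its coefficients are thus bounded by $C|\nabla^3b(0)|$.

\textit{Step 3: the new cylinder.} Let $K_i=\exp(e_i\mathsf A)K$. Then $D_{K_i}(E^{\x_i,r_i};B_3)\le Ce_i$, and the blow-up relative to $K_i$ is $v-\langle\mathsf AX,\nu\rangle$. Apply Lemma \ref{nonconc} with $t=4\theta$, let $i\to\infty$, and then let $\eta\to0$. We obtain
\[\limsup_{i\to\infty}e_i^{-1}D_{K_i}(E^{\x_i,r_i};B_{4\theta})\le C\sup_{B_{8\theta}}\varrho^{7/3}|v-\langle\mathsf AX,\nu\rangle|\le C\theta^{10/3}\big(|\nabla^3b(0)|+\theta^{1/3}\big).\]
Dividing by $\theta^{10/3}$ completes the proof.
\end{proof}

\subsection{Decay or loss of a dimension}

\begin{lem}\label{dichotomy}
For every sufficiently small $\theta>0$ there is $e_0>0$ with the following property. Let $e\le e_0$ and $r\le e^3$. Let $Y$ be a set of singular pairs of diameter at most $r$, such that $r$ is $e_0$-conical and $\ex(\x,r)\le e$ for all $\x\in Y$. Then for $\x,\x'\in Y$:
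\begin{itemize}
\item[(a)] $\ex(\x,\theta r)\le Ce$.
\item[(b)] Either $\ex(\x,\theta r)\le\theta^{1/5}e$, or $Y\cap B_{\sqrt\theta r}(x)$ is covered by $C\theta^{1/4-k/2}$ sets of diameter at most $\theta r$.
\item[(c)] If $\mu\neq\mu'$, then $\sep(\x,\x',r)\le e/e_0$ and $\sep(\x,\x',r)\le C\theta^{29/10}\sep(\x,\x',\theta r)$.
\item[(d)] In normal coordinates at $x$, the set $Y$ lies within $\theta r$ of a $k$-dimensional plane.
\end{itemize}
The constant $C$ does not depend on $\theta$.
\end{lem}

\begin{proof}
Consider sequences $Y_i$, $\x_i$, $r_i$, $e_i$ satisfying the hypotheses with $e_0=1/i$. It suffices to prove the conclusions along a subsequence. Let $K$, $v$, $h$ and $b$ belong to a blow-up at $\x_i$. Lemma \ref{split} gives (d) and the second half of (c), and Lemma \ref{blowup} gives (a).

Let $\x_i'\in Y_i$ be arbitrary. In the rescaled coordinates at $x_i$ we may assume $x_i'\to(0,0,y')$. Normal coordinates at $x_i'$ differ from these by a rigid motion and an error $O(r_i^2)$. On each compact subset of the regular part of $\partial K\cap B_3$, the boundary of $E_{\mu_i'}$ is therefore within $O(e_i)$ of the boundary of a translated quadratic cylinder $K_i'$. By Lemma \ref{split}, $K_i'\to K$.

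Let $t_i$ be the distance from $K_i'$ to $K$ in the finite-dimensional manifold of images of $K$ under rigid motions. We claim that $t_i=O(e_i)$. If not, the graph functions of $\partial K_i'$ divided by $t_i$ subconverge to a non-zero Jacobi field generated by a rigid motion. This field has a sign, because $E_{\mu_i}$ and $E_{\mu_i'}$ are nested. But such fields have mean zero on every copy of $S^p\times S^q$, a contradiction. The claim gives the first half of (c).

It also shows that the graph functions of $\partial E_{\mu_i'}$ divided by $e_i$ subconverge in $B_3$ to a Jacobi field $v'$. This field is a translate of a blow-up at $\x_i'$ plus a field generated by a rigid motion. By Lemma \ref{blowup}, its first mode $h'$ is harmonic, and $h'(0,\cdot)$ vanishes to second order at $y'$. By nestedness the harmonic function $h'-h$ has a sign in $B_3$. Harnack's inequality and interior estimates give $|\nabla^2(h'-h)|\le C|h'-h|$ at $(0,y')$. Thus
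\[|\nabla^2b(y')|\le C|b(y')|\le C|y'|^3.\]
Regard $T=\nabla^3b(0)$ as a linear map from $\R^k$ to symmetric matrices. Taylor's theorem gives
\[|Ty'|\le C|y'|^2.\]

If $|T|\le\theta^{1/4}$, then Lemma \ref{blowup} gives the first alternative in (b), as $\theta$ is small. If $|T|>\theta^{1/4}$, then every limit point $y'$ with $|y'|\le\sqrt\theta$ lies within $C\theta^{3/4}$ of a hyperplane of $\R^k$ depending only on $T$. This slab is covered by $C\theta^{-(k-1)/2-1/4}$ open balls of radius $\theta/4$. Since $\x_i'$ was arbitrary, the same balls cover the rescaled set $Y_i\cap B_{\sqrt\theta r_i}(x_i)$ for large $i$. This is the second alternative.
\end{proof}

\subsection{Proof of Theorem \ref{t5}}

The interval $[1,\infty)$ is a countable union of compact intervals, each of which is a single point or contains the density of no quadratic cylinder. So it suffices to treat the set $Z$ of singular pairs with $x\in U_0$ and $\Theta(\x)$ in one such interval. We choose $\theta$ below, take $e_0$ from Lemma \ref{dichotomy}, and finally choose $\delta\le e_0$.

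A \emph{node} is a quadruple $(Y,r,e,a)$, with $Y\subset Z$ and $r,e,a>0$, such that:
\begin{itemize}
\item $Y$ has diameter at most $r$, and $r$ is $\delta$-conical for every pair in $Y$.
\item $r\le e^3$ and $e\le e_0$. If $e<e_0$, then $\ex(\x,r)\le e$ for all $\x\in Y$.
\item $|\mu-\mu'|\le a\,\sep(\x,\x',r)$ for all $\x,\x'\in Y$ with $\mu\ne\mu'$.
\end{itemize}
Its \emph{weight} is $aer^s$. In any node $\sep(\x,\x',r)\le2e/e_0$. This is trivial if $e=e_0$, and follows from Lemma \ref{dichotomy}(c) otherwise. Hence the values of $\mu$ occurring in $Y$ lie in an interval $I_Y$ with
\begin{equation}\label{spread}
|I_Y|\le2ae/e_0.
\end{equation}
By the first inequality of Lemma \ref{split} and compactness, for small $\delta$ the set $Z$ is a countable union of nodes with $e=e_0$.

\medskip
\textit{Claim: each node is covered by finitely many nodes of at most half its radius and of total weight at most half its weight.}
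\medskip

Suppose first that $\ex(\x,r)\le e$ throughout $Y$. We apply Lemma \ref{dichotomy}. All the new nodes have radius $\theta r$ and, by (c), last entry $C\theta^{29/10}a$.
\begin{itemize}
\item By (d), the pairs with $\ex(\x,\theta r)\le\theta^{1/5}e$ are covered by $C\theta^{-k}$ nodes with third entry $\theta^{1/5}e$. Note that $\theta r\le(\theta^{1/5}e)^3$.
\item By (d), the other pairs are covered by $C\theta^{-k/2}$ balls of radius $\sqrt\theta r$ centred at such pairs. By (a) and (b) they are therefore covered by $C\theta^{1/4-k}$ nodes with third entry $\min\{Ce,e_0\}$.
\end{itemize}
The total weight is multiplied by at most
\[C\theta^{\frac{29}{10}+s-k+\frac15}=C\theta^{\frac1{10}-\varepsilon_n}.\]
We fix $\theta\le\frac12$ so that this is at most $\frac12$.

Otherwise $e=e_0$ and some $\x\in Y$ has $\ex(\x,r)>e_0$. Suppose the claim failed for a sequence of such nodes with $\delta_i\to0$. Along a subsequence $E^{\x_i,r_i}\to K$. If $K$ were a quadratic cylinder, then by the choice of $Z$ its density would equal $\Theta(\x_i)$, and $\ex(\x_i,r_i)$ would tend to $0$. So it is not. Let $\ell$ be the dimension of its spine, and let $\gamma$ be given by Lemma \ref{growth}.

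Fix $\theta'\le\frac12$. By Lemma \ref{split}, for large $i$ the set $Y_i$ is covered by $C\theta'^{-\ell}$ sets of diameter at most $\theta'r_i$. The same lemma shows that the rescalings at all pairs of $Y_i$ converge to $K$, up to rotation. Hence for large $i$
\[\sep(\x,\x',r_i)\le2c_K^{-1}\theta'^{1+\gamma}\sep(\x,\x',\theta'r_i)\qquad\text{for all }\x,\x'\in Y_i\text{ with }\mu\ne\mu'.\]
These sets give nodes with third entry $e_0$, and the total weight is multiplied by at most $Cc_K^{-1}\theta'^{1+\gamma-\ell+s}$. The exponent is positive, so a small $\theta'$ gives a contradiction. This proves the claim for $\delta$ small.

Now start from one node and apply the claim $j$ times. By \eqref{spread}, the resulting nodes have radii $r_Y\le2^{-j}$ and satisfy
\[\sum_Y|I_Y|\,r_Y^s\le C'2^{-j},\]
with $C'$ independent of $j$. If $n+1\le11$ then $s<0$, so the values of $\mu$ occurring in the original node form a null set. If $n+1\geq12$ then $s>0$. Summing over $j$ shows that, for almost every $\mu$, we have $\sum_{Y:\,\mu\in I_Y}r_Y^s\to0$ as $j\to\infty$. The points $x$ with $(x,\mu)$ in the original node then form an $\mathcal H^s$-null set. Since $s=n-10-\varepsilon_n$, taking countable unions proves the theorem. \qed

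\section{Construction of paths}\label{paths}

We return to the set $E$ of Subsection \ref{minmax}. Say that two sets are \emph{joined below $W$} if some path between them has $\max\F_\lambda<W$. This relation is transitive, and $\emptyset$ and $N$ are not joined below $W$.

\subsection{Interpolation}

Statements like the following go back to Almgren and Pitts; see also \cite{ZZ,CLS}.

\begin{lem}\label{interp}
For each $\eta>0$ there is $\delta(\eta)>0$ such that any two Caccioppoli sets with $|G_0\Delta G_1|\le\delta(\eta)$ are joined by a path on which $\F_\lambda\le\max\{\F_\lambda(G_0),\F_\lambda(G_1)\}+\eta$.
\end{lem}

\begin{proof}
Let $\rho$ be small and cover $N$ by $m=m(\rho)$ balls $B_{\rho/2}(x_i)$. Suppose $|G_0\Delta G_1|\le\delta$. By the coarea formula there are $\rho_i\in(\rho/2,\rho)$ such that $\partial B_{\rho_i}(x_i)$ carries no perimeter of $G_0$ or $G_1$, and meets $G_0\Delta G_1$ in area at most $2\delta/\rho$. Put $\Omega_i=B_{\rho_i}(x_i)\setminus\bigcup_{j<i}B_{\rho_j}(x_j)$.

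Replace $G_0$ by $G_1$ in one cell at a time, starting with the cells where $\Per(G_1;\Omega_i)\le\Per(G_0;\Omega_i)$. Every intermediate set has perimeter at most $\max\{\Per(G_0),\Per(G_1)\}+2m\delta/\rho$, and volume within $\delta$ of both $|G_0|$ and $|G_1|$.

Two consecutive sets $G$ and $G'$ agree outside some $B_\rho(x_i)$. For almost every $x\in B_\rho(x_i)$, no sphere about $x$ of radius at most $2\rho$ carries perimeter of $G$ or $G'$. This follows from Fubini's theorem, since the normal at a given point of a reduced boundary is radial only for a null set of centres. For such $x$ the traces of $G$ on these spheres vary continuously in $L^1$, so $t\mapsto G\cup B_t(x)$, $t\in[0,2\rho]$, is a path. The same holds for $G'$, and the two paths have the same endpoint. Along them $\F_\lambda$ exceeds its initial value by at most a multiple of $\rho^n$. Choose first $\rho$ and then $\delta$ small.
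\end{proof}

In particular, an $L^1$-continuous family on a compact interval with $\sup\F_\lambda<W$ joins its endpoints below $W$.

\subsection{The distance function as a barrier}

Let $d=\dist(\cdot,E)$ and $E(t)=\{d<t\}$. Fix $C_0>0$ with $\Ric_g\geq-C_0g$.

\begin{lem}\label{barrier}
We have $\limsup_{t\downarrow0}\Per(E(t))\le\Per(E)$. If $\kappa>0$, $\mu=\lambda+2\kappa$ and $G\supset E(a)$ for some $a>0$, then for almost every $t\in(a,\kappa/C_0)$
\[\F_\mu(G\cup E(t))\le\F_\mu(G)-\kappa|E(t)\setminus G|.\]
The same holds with $(E,\lambda)$ replaced by $(N\setminus E,-\lambda)$.
\end{lem}

\begin{proof}
By \eqref{touch}, each point with $d>0$ lies on a minimising geodesic leaving a smooth sheet of $\Sigma$ in the outward normal direction. By the Riccati equation, the parallel hypersurface at distance $t$ has mean curvature at most $\lambda+C_0t$ along this geodesic. The area formula gives $\Hn(\{d=t\})\le e^{(\lambda+C_0t)t}\Per(E)$, which is the first statement. Since $d$ is locally semiconcave on $\{d>0\}$, we also get $\Delta d\le\mu-\kappa$ in the sense of distributions on $\{0<d<\kappa/C_0\}$.

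Let $\phi$ be smooth and non-increasing, with $\phi=1$ on $(-\infty,a]$ and $\phi=0$ near $[\kappa/C_0,\infty)$. Let $w_j$ be smooth functions with values in $[0,1]$, equal to $1$ on $E(a/2)$, which converge strictly in $BV$ to $\chi_G$. Testing the inequality for $\Delta d$ with $\phi(d)(1-w_j)$ and letting $j\to\infty$ gives
\[\int_{N\setminus G}|\phi'(d)|\le\int\phi(d)\,d|D\chi_G|+(\mu-\kappa)\int_{N\setminus G}\phi(d).\]
As $\phi$ is arbitrary, the coarea formula shows that for almost every $t\in(a,\kappa/C_0)$
\[\Hn(\{d=t\}\setminus G)\le\Per(G;E(t))+(\mu-\kappa)|E(t)\setminus G|.\]
This is the second statement. The proof for the complement is identical.
\end{proof}

\subsection{Descent to $N$ or to $\emptyset$}

\begin{lem}\label{descent}
Suppose that there is no $\mu$-admissible set with stable boundary for $\mu$ in some neighbourhood of $\lambda$. Then every $G^+\supset E$ with $\F_\lambda(G^+)<W$ is joined below $W$ to $N$, and every $G^-\subset E$ with $\F_\lambda(G^-)<W$ is joined below $W$ to $\emptyset$.
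\end{lem}

\begin{proof}
We treat $G^+$. The other case follows by passing to complements, since $\F_\lambda(G)=\F_{-\lambda}(N\setminus G)-\lambda|N|$.

Let $\eta=W-\F_\lambda(G^+)$ and $\delta=\delta(\eta/4)$. Choose $\kappa>0$ such that $2\kappa|N|\le\eta/4$ and $\mu=\lambda+2\kappa$ lies in the given neighbourhood. We have
\[\Per(G^+\cup E(a))\le\Per(G^+)+\Per(E(a))-\Per(G^+\cap E(a)),\]
and $G^+\cap E(a)\to E$ as $a\to0$. By Lemma \ref{barrier} and lower semicontinuity there is $a\in(0,\kappa/C_0)$ such that $G_0=G^+\cup E(a)$ satisfies
\[\F_\lambda(G_0)\le W-\tfrac34\eta,\qquad|G_0\setminus G^+|\le\delta.\]

The class $\mathcal X=\{G\supset E(a):\F_\mu(G)\le\F_\mu(G_0)\}$ is compact in $L^1$, and $\F_\lambda\le W-\eta/2$ on it. Let $\mathcal X_0$ consist of the sets that can be reached from $G_0$ by a finite chain in $\mathcal X$, with consecutive terms at $L^1$ distance at most $\delta$. This class is closed, so $\F_\mu$ attains its minimum on it at some $G$. By Lemma \ref{interp}, $G$ is joined below $W$ to $G^+$. By the definition of $\mathcal X_0$,
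\begin{equation}\label{locmin}
\F_\mu(G)\le\F_\mu(G')\quad\text{whenever }G'\supset E(a)\text{ and }|G'\Delta G|\le\delta.
\end{equation}
Take $G'=G\cup E(t)$, for a suitable $t$ slightly larger than $a$. Lemma \ref{barrier} then shows that $G\supset E(t)$.

Suppose that $G\ne N$. Then $\partial G$ is non-empty and lies at positive distance from $E(a)$. By \eqref{locmin}, $G$ minimises $\F_\mu$ in small balls about points of $\partial G$. Thus its regular part has mean curvature $\mu$, and its singular set is compact with zero volume. Using \eqref{locmin} again, $\partial G$ is stable and $G$ minimises $\F_\mu$ in a small neighbourhood of its singular set. This contradicts the hypothesis, so $G=N$.
\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t2}, \ref{t3} \& \ref{t4}}\label{proofs}

\subsection{Proof of Theorem \ref{t4}}

Assume that $\Sigma$ is unstable and that the second alternative of the theorem fails, so that Lemma \ref{descent} applies. Choose $\varphi\in C^\infty_c(\widehat\Sigma)$ with $Q(\varphi)<0$. Replacing it by a smooth approximation of $|\varphi|$, we may assume $\varphi\geq0$.

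\medskip
\textit{Step 1: there are no touching points.} Suppose that $x$ is one. Points have zero capacity, so we may assume that $\varphi$ vanishes near $x$ on both sheets. Let $E^{-t}\subset E$ be obtained by moving each sheet inwards by $t\varphi$. This motion separates touching sheets, so for some small $t_1$
\[\F_\lambda(E^{-t})=W+\tfrac12t^2Q(\varphi)+o(t^2)<W\qquad(0<t\le t_1).\]
In $B_\sigma(x)$ the two sheets are within $O(\sigma^2)$ of each other, and $E$ is the complement of the region between them. Writing $\omega_n$ for the volume of the unit $n$-ball, we have for some small $\sigma_1$
\[\F_\lambda(E\cup B_\sigma(x))=W-(2+o(1))\omega_n\sigma^n<W\qquad(0<\sigma\le\sigma_1).\]
The two modifications have disjoint supports, so their effects on $\F_\lambda$ add. Follow the sets $E^{-t}\cup B_\sigma(x)$ as $(t,\sigma)$ moves from $(t_1,0)$ to $(t_1,\sigma_1)$ and then to $(0,\sigma_1)$. This joins $E^{-t_1}$ to $E\cup B_{\sigma_1}(x)$ below $W$. By Lemma \ref{descent}, $\emptyset$ is then joined below $W$ to $N$, a contradiction.

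\medskip
\textit{Step 2: minimisation near the singular set.} Now $\widehat\Sigma$ is embedded and $\Sing\,E\subset\Sigma_*$. For $|t|\le t_1$ let $E^t$ be obtained by moving $\widehat\Sigma$ by $t\varphi\nu$. If $t_1$ is small, then for some $\eta>0$
\[E^{-t_1}\subset E\subset E^{t_1},\qquad\F_\lambda(E^t)\le W,\qquad\F_\lambda(E^{\pm t_1})\le W-\eta.\]
Let $U$ be a neighbourhood of $\Sigma_*$ with $|U|\le\delta(\eta/2)$, whose closure is disjoint from the region swept out by this motion.

Suppose that $G\Delta E\Subset U$ and $\F_\lambda(G)<W$. Let $G^t$ equal $G$ in $U$ and $E^t$ outside $U$. Then
\[\F_\lambda(G^t)=\F_\lambda(E^t)+\F_\lambda(G)-W\le\F_\lambda(G)<W,\]
so $G^{-t_1}$ is joined below $W$ to $G^{t_1}$. Also $\F_\lambda(G^{\pm t_1})\le W-\eta$, so Lemma \ref{interp} joins $G^{\pm t_1}$ below $W$ to $E^{\pm t_1}$. With Lemma \ref{descent} this again joins $\emptyset$ to $N$ below $W$, a contradiction. Hence $E$ minimises $\F_\lambda$ in $U$ and is $\lambda$-admissible.

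Finally, suppose that $\Ric_g>-\frac{\lambda^2}{n}g$. The same inequality holds with $\lambda$ replaced by any nearby $\mu$. By \eqref{unstable}, $\Sigma$ is unstable and the second alternative cannot occur. \qed

\subsection{Proof of Theorems \ref{t1}, \ref{t2} \& \ref{t3}}

\begin{proof}[Proof of Theorem \ref{t3}]
Suppose that (A) fails. By Proposition \ref{p1} and Remark \ref{scaling}, there is no $\mu$-admissible set for $\mu$ in a neighbourhood of $\lambda$. Theorem \ref{t4} then shows that $\Sigma$ is stable. Since $E$ is not $\lambda$-admissible, its singular set is non-empty and $E$ minimises $\F_\lambda$ in no neighbourhood of it. This is (B).
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
For $\lambda=0$ these are Theorems 1.1--1.3 of \cite{CGSST}, together with \cite{CLS} in dimension $8$ and the classical theory in lower dimensions. Let $\lambda\neq0$; we may assume $N$ connected. If $\Ric_g>-\frac{\lambda^2}{n}g$, then \eqref{unstable} excludes (B), so $g$ is $\lambda$-regularisable. The curvature condition is open. This proves Theorem \ref{t2} and the density statement in Theorem \ref{t1}.

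For openness, let $M$ be a closed embedded smooth hypersurface of mean curvature $\lambda$ in $(N,g)$. Let $f$ be a smooth function equal to $\dist(\cdot,M)^2$ near $M$. In the metric $e^{2tf}g$ the mean curvature of $M$ is still $\lambda$, and its Jacobi operator is shifted by the constant $-2nt$. This operator is therefore invertible for all small $t\neq0$. So the metrics admitting such a hypersurface with invertible Jacobi operator are dense among those satisfying the curvature condition. They form an open set by the implicit function theorem.
\end{proof}

\end{document}
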